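\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spe}{sp}
\newcommand{\SOD}{\mathsf{SOD}}
\newcommand{\lHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\GL}{\mathrm{GL}}
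\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Murphy's law for moduli spaces of semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The semiorthogonal decompositions of the fibres of a smooth projective family form an algebraic space which is \'etale over the base. We prove the converse: every \'etale algebraic space of finite presentation is an open subspace of such a moduli space, for a family of Fano varieties with full exceptional collections. In particular the moduli space need not be a scheme. Over a normal quasiprojective variety, every separated \'etale scheme of finite type is a union of connected components of the moduli space of a suitable smooth projective family.
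\end{abstract}

\tableofcontents

\section{Introduction}
A semiorthogonal decomposition of one fibre of a smooth and proper family $f\colon\cX\to U$ extends in exactly one way to an \'etale neighbourhood of that fibre. This is proved by Belmans, Okawa and Ricolfi in \cite{BOR}. A second proof of the key step, by deforming a morphism with fixed codomain, is given in \cite{BLOR}. The outcome is that the decompositions of the fibres form an algebraic space $\SOD_f$, which is \'etale over $U$.

Deformation theory does not say what happens when a decomposition is moved far from where it started. Does it return to itself around a loop? Does it have a limit in a given fibre, and is that limit unique? These are questions about the global geometry of $\SOD_f$, which has been understood through examples. The degeneration of a quadric to the second Hirzebruch surface gives a nonseparated component \cite{BOR,IOU}. Wu showed that limits need not exist, as recorded in \cite[Remark~1.1(iv)]{BOR}. Whether $\SOD_f$ is always a scheme is left open in \cite[Remark~1.1(iii)]{BOR}.

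In this paper we show that \emph{every} behaviour allowed by \'etaleness occurs. This is a counterpart to Vakil's Murphy's law \cite{Vakil} for a moduli space which has no singularities relative to its base.

\paragraph{Setup and notation}
Base schemes are noetherian, separated and excellent. Varieties are integral and defined over an algebraically closed field $\bfk$ of any characteristic. Functors on complexes are derived, and $\lHom_f=f_*\lHom$. Projective bundles parametrise quotients. We consider ordered decompositions $\langle\cA,\cB\rangle$ with $\Hom(\cB,\cA)=0$, and allow zero components.

We use \cite[Theorem~A]{BOR} in the following form. For $f\colon\cX\to U$ smooth and proper there is an algebraic space $\SOD_f$, \'etale over $U$, whose points with values in a quasicompact separated $U$-scheme $T$ are the $T$-linear semiorthogonal decompositions of $\Perf\cX_T$. Functoriality is given by base change. Along an affine morphism this means that we pull back both components and take thick closures.

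We identify \'etale algebraic spaces over $U$ with sheaves of sets on the small \'etale site. Base change becomes inverse image, and open immersions become injections. For a morphism $\pi\colon W\to U$ and a set $\Sigma$ we have the sheaf
\begin{equation}
  (\pi_*\Sigma)(T)=\{\text{locally constant functions }W_T\to\Sigma\}.
\end{equation}
A \emph{Fano tower} over $U$ is a composition of projective bundles $\cX\to U$ whose geometric fibres have ample anticanonical bundle. These fibres are rational and have full exceptional collections \cite{Orlov92}.

\paragraph{Families of Fano varieties}
Our first result is proved in Sections~\ref{section:fano} and~\ref{section:specialisation}.

\begin{alphatheorem}
  \label{theorem:fano}
  Let $U$ be an excellent scheme with an ample line bundle, and let $E$ be an algebraic space which is \'etale and of finite presentation over $U$.
  \begin{enumerate}
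    \item There exist a Fano tower $f\colon\cX\to U$ and an open immersion $E\hookrightarrow\SOD_f$ over $U$.
    \item If $U$ is a normal quasiprojective variety and $E$ is separated, they can be chosen so that $E$ is a retract, over $U$, of an open and closed subspace of $\SOD_f$.
  \end{enumerate}
\end{alphatheorem}

Because $\SOD_f$ is quasiseparated \cite[Remark~1.1(iii)]{BOR}, part (i) is a characterisation: the quasicompact open subspaces of the spaces $\SOD_f$ are \emph{exactly} the \'etale algebraic spaces of finite presentation over $U$. Part (ii) implies that a decomposition parametrised by $E$ has a limit along a valuation ring if and only if the corresponding point of $E$ has one. Here are three special cases.

\begin{alphacorollary}
  \label{corollary:examples}
  \leavevmode
  \begin{enumerate}
    \item There is a Fano tower $f$ over a smooth complex surface for which $\SOD_f$ is not a scheme.
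    \item For every closed subset $Z\subsetneq U$ of a normal quasiprojective variety there are a Fano tower over $U$ and a linear semiorthogonal decomposition over $U\setminus Z$ which does not specialise to any point of $Z$.
    \item For every number field $F$ there is a Fano tower $\cX\to\Spec\mathbb{Z}$ such that $\Perf\cX_{\overline{\mathbb{Q}}}$ has a semiorthogonal decomposition whose field of definition is $F$.
  \end{enumerate}
\end{alphacorollary}

By (ii) there is no purity theorem: a decomposition can be lost at a single point of a smooth base of any dimension. By (iii) decompositions can ramify at primes of good reduction, unlike classes in \'etale cohomology. All these decompositions come from full exceptional collections, see Remark~\ref{remark:full}.

\paragraph{Connected components}
The retraction in Theorem~\ref{theorem:fano}(ii) leaves room for additional, nonseparated limits. They can be excluded if the fibres are not required to be Fano.

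\begin{alphatheorem}
  \label{theorem:components}
  Let $U$ be a normal quasiprojective variety, and let $E$ be a separated \'etale $U$-scheme of finite type. There is a smooth projective morphism $f\colon\cX\to U$ with connected fibres such that $\SOD_f$ is a separated scheme, and $E$ is isomorphic over $U$ to a union of connected components of $\SOD_f$.
\end{alphatheorem}

For this we have to control every possible limit, whereas a classification of the decompositions of the fibres is out of reach. We therefore construct families in which the classification only affects some index sets, and compute the entire moduli space in terms of them.

\begin{alphatheorem}
  \label{theorem:computation}
  For $r\geq1$ there are sets $(\Sigma_\alpha)_{\alpha\in I}$, depending only on $\bfk$ and $r$, at least one of which has more than one element, with the following property. Let $U$ be a quasiprojective $\bfk$-scheme, $A$ an abelian variety, and $W\subset A\times U$ the zero scheme of a section of a vector bundle of rank $r$. Let $\pi\colon W\to U$ be the projection. Then there is a projective bundle $\cX\to A\times U\times\bP^r$ such that $f\colon\cX\to U$ satisfies
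  \begin{equation}
    \SOD_f\cong\coprod_{\alpha\in I}\pi_*\Sigma_\alpha.
  \end{equation}
\end{alphatheorem}

Both theorems are proved in Section~\ref{section:abelian}. We do not determine the sets $\Sigma_\alpha$, and for nonseparated $E$ we only obtain the open immersion of Theorem~\ref{theorem:fano}(i).

\paragraph{Method and earlier work}
We fibre $\cX$ over an intermediate base, and use a relative exceptional pair which is completely orthogonal outside a closed subset $W$. Such a pair can be mutated on some connected components of $W$ and left alone on the others. This places the combinatorics of the fibres of $W\to U$ inside $\SOD_f$.

The local nature of linear decompositions, which underlies this, is due to Antieau and Elmanto \cite{AE}. We make the fibres Fano with Orlov's Cayley trick \cite{Orlov06} after adding linear equations, an idea of Kiem, Kim, Lee and Lee \cite{KKLL}. Theorem~\ref{theorem:computation} uses the rigidity of decompositions under topologically trivial line bundles found by Kawatani and Okawa \cite{KO}, and Pirozhkov's deduction that decompositions are linear over abelian varieties \cite{Pirozhkov}.

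\section{Mutation along a closed subset}
\label{section:mutation}
Let $p\colon X\to Y$ be smooth and projective. An object $G\in\Perf X$ is \emph{$p$-exceptional} if $\cO_Y\to\lHom_p(G,G)$ is an isomorphism. This condition is local on $Y$. It makes the functor $p^*(-)\otimes G$ fully faithful, with right adjoint $\lHom_p(G,-)$. Its image $\cB_G$ thus defines a $Y$-linear decomposition $\langle\cB_G^\perp,\cB_G\rangle$.

\begin{proposition}
  \label{proposition:mutation}
  Assume that $p_*\cO_X=\cO_Y$, and let $L$ be a line bundle on $X$ with $p_*L^{-1}=0$. Let $i\colon W\to Y$ be the inclusion of the support of $K=p_*L$. Then there is an injection
  \begin{equation}
    i_*\{0,1\}\hookrightarrow\SOD_p.
  \end{equation}
\end{proposition}

\begin{proof}
  A global section of $i_*\{0,1\}$ is a decomposition $W=W_0\sqcup W_1$ into closed subsets. Let $K_1$ be the direct image to $Y$ of $K|_{Y\setminus W_0}$. It agrees with $K$ on $Y\setminus W_0$ and vanishes on $Y\setminus W_1$. Define $K_0$ symmetrically. As these two open sets cover $Y$, both complexes are perfect and $K=K_0\oplus K_1$. Set
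  \begin{equation}
    \label{equation:partial-mutation}
    G=\Cone(p^*K_1\to p^*K\to L).
  \end{equation}
  Then $p_*G=K_0$.

  We claim that $G$ is $p$-exceptional. Over $Y\setminus W_1$ it is the line bundle $L$. Over $Y\setminus W_0$ we have
  \[
    \lHom_p(p^*K_1,G)=K_1^\vee\otimes K_0=0,
    \qquad
    \lHom_p(L,p^*K_1)=K_1\otimes p_*L^{-1}=0,
  \]
  so there $\lHom_p(G,G)\cong\lHom_p(L,G)\cong\lHom_p(L,L)=\cO_Y$, compatibly with the identity morphisms. This proves the claim.

  The construction applies over every affine \'etale $Y$-scheme and commutes with restriction, so it defines a morphism of sheaves. This morphism is injective, because $W_0$ is the union of the supports of the complexes $p_*b$ for $b\in\cB_G$.
\end{proof}

Let $g\colon Y\to U$ be smooth and projective as well. For $T$ affine and \'etale over $U$, a $Y_T$-linear decomposition of $\Perf X_T$ is in particular $T$-linear. Base change along a morphism of such schemes $T$ has the same meaning for both notions. Hence we have an injection
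\begin{equation}
  \label{equation:forget}
  g_*\SOD_p\hookrightarrow\SOD_{gp}.
\end{equation}
In the situation of Proposition~\ref{proposition:mutation}, and with $\pi=gi$, we obtain an open immersion
\begin{equation}
  \label{equation:basic-embedding}
  \pi_*\{0,1\}\hookrightarrow\SOD_{gp}.
\end{equation}

\begin{remark}
  The morphism $K_1\to K$ has cone $K_0$, and $\lHom(K_1,K_0)=0$. By \cite[Corollary~B]{BLOR} it therefore lifts uniquely once a lift of its codomain is fixed. Formula \eqref{equation:partial-mutation} turns these rigid morphisms, whose moduli are easy to prescribe, into semiorthogonal decompositions.
\end{remark}

\begin{example}
  Let $U=\Spec\mathbb{C}[t]$ and $Y=\bP^1\times U$. On $Y\times\bP^1$ take the extension
  \[
    0\to\cO(2,-2)\to\cG\to\cO\to0
  \]
  with class $s=z_0^2-tz_1^2$. For $X=\bP(\cG)$ and $L=\cO_X(1)$ the complex $K$ is $s\colon\cO_Y\to\cO_Y(2)$. For $t\neq0$ we can mutate at exactly one of the points $\pm\sqrt t$. The two resulting decompositions of the threefold $X_t$ are exchanged by the monodromy around $t=0$. As $\SOD_{gp}$ is unramified over $U$, neither has a limit in $X_0$.
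\end{example}

\section{\'Etale spaces in families of Fano varieties}
\label{section:fano}
In this section we prove Theorem~\ref{theorem:fano}(i). Let $U$ and $E$ be as in its statement.

\begin{lemma}
  \label{lemma:constructible}
  There are a closed subscheme $W\subset\bP^n_U$, with finite projection $\pi\colon W\to U$, and an injection $E\hookrightarrow\pi_*\{0,1\}$.
\end{lemma}

\begin{proof}
  The sheaf $E$ is the coequaliser of two morphisms between \'etale $U$-schemes of finite type, so it is constructible. By \cite[Expos\'e~IX, Proposition~2.14]{SGA4}, a constructible sheaf of sets on a noetherian scheme embeds in a finite product $\prod_j\pi_{j*}C_j$, where the $\pi_j\colon U_j\to U$ are finite morphisms and the $C_j$ are finite sets. Choose injections $C_j\subset\{0,1\}^{m_j}$, and let $W$ be the disjoint union of $m_j$ copies of $U_j$ for all $j$. Then $E$ embeds in $\pi_*\{0,1\}$. Since $U$ has an ample line bundle, the finite $U$-scheme $W$ embeds in some $\bP^n_U$.
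\end{proof}

Choose equations $s_1,\ldots,s_r$ for $W$, with $r\geq1$. We can take them to be forms of one degree $d\geq1$ in the coordinates $z_0,\ldots,z_n$, with coefficients in one line bundle $M$ on $U$. Now fix an integer
\begin{equation}
  \label{equation:a}
  a>rd,
\end{equation}
and let $S=\bP^{n+a}_U$, with coordinates $z_0,\ldots,z_n,u_1,\ldots,u_a$. We view $s_j$ as a section of $\cN=\cO(d)\boxtimes M$ on $S$, and $Y=\bP^n_U$ as the locus $u_1=\cdots=u_a=0$.

On $S\times\bP^2$, with coordinates $x_0,x_1,x_2$ and hyperplane class $h$ on the second factor, define $\cE_j$ by
\begin{equation}
  \label{equation:steiner}
  0\to\cO(-2h)\xrightarrow{(x_0^2,\ x_1^2,\ x_2^2,\ x_0x_2,\ x_1x_2,\ s_jx_0x_1)}\cO^{\oplus5}\oplus\cN\to\cE_j\to0.
\end{equation}
The first three entries have no common zero. Hence $\cE_j$ is locally free of rank $5$ whatever $s_j$ is, and $\det\cE_j=\cN(2h)$. Let
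\begin{equation}
  p'\colon X'=\bP(\cE_1)\times_S\cdots\times_S\bP(\cE_r)\to S.
\end{equation}
Write $\xi_j$ and $h_j$ for the tautological class and the class $h$ on the $j$th factor, and put $L=\cO\bigl(\sum_j(\xi_j-3h_j)\bigr)$. Let $p\colon X\to Y$ be the restriction of $p'$, and let $f_0\colon X\to U$ be the structure morphism.

\begin{lemma}
  \label{lemma:koszul}
  We have $p_*\cO_X=\cO_Y$ and $p_*L^{-1}=0$, and the support of $p_*L$ is $W$. Hence there is an open immersion $E\hookrightarrow\SOD_{f_0}$.
\end{lemma}

\begin{proof}
  The first two statements follow from the cohomology of projective bundles. Twist \eqref{equation:steiner} by $-3h$ and push forward to $S$. Only the second cohomology of $\bP^2$ contributes. By Serre duality $\mathrm{H}^2(\cO(-5))$ has a basis dual to the six quadratic monomials, and in this basis the induced map is
  \[
    \operatorname{diag}(1,1,1,1,1,s_j)\colon\cO_S^{\oplus6}\to\cO_S^{\oplus5}\oplus\cN.
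  \]
  So the direct image of $\cE_j(-3h)$ is the complex $s_j\colon\cO_S\to\cN$ in degrees $1$ and $2$. By the K\"unneth formula and base change, $p_*L$ is a shift of the Koszul complex of $s_1,\ldots,s_r$ on $Y$, whose support is $W$. The last statement follows from Lemma~\ref{lemma:constructible} and \eqref{equation:basic-embedding}.
\end{proof}

The fibres of $f_0$ need not be Fano, and this is why we introduced the coordinates $u_i$. Let
\begin{equation}
  Q=\{u_1v_1+\cdots+u_av_a=0\}\subset S\times\bP^{a-1},
  \qquad
  \cX=X'\times_SQ.
\end{equation}

\begin{lemma}
  \label{lemma:fano}
  The morphism $f\colon\cX\to U$ is a Fano tower.
\end{lemma}

\begin{proof}
  The scheme $Q$ is a projective bundle over $\bP^{a-1}_U$, and $\cX\to Q$ is a composition of projective bundles. Consider a geometric fibre of $f$, and let $H$ and $v$ be the hyperplane classes of $\bP^{n+a}$ and $\bP^{a-1}$. The anticanonical class of $Q$ is $(n+a)H+(a-1)v$. The relative anticanonical class of $\bP(\cE_j)\to S$ is $5\xi_j+3h_j-(dH+2h_j)$. The anticanonical class of the fibre is therefore
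  \begin{equation}
    (n+a-rd)H+(a-1)v+\sum_{j=1}^r(5\xi_j+h_j).
  \end{equation}
  On the fibre each $\cE_j$ is globally generated, by \eqref{equation:steiner}. So the classes $H,v,h_j,\xi_j$ are the hyperplane classes of a closed embedding in a product of projective spaces. All their coefficients are positive by \eqref{equation:a}.
\end{proof}

\begin{lemma}
  \label{lemma:cayley}
  There is an open immersion $\SOD_{f_0}\hookrightarrow\SOD_f$.
\end{lemma}

\begin{proof}
  This is the Cayley trick \cite[Proposition~2.10]{Orlov06} over the base $U$, and we recall the argument. On $\cX$ the vector $(u_1,\ldots,u_a)$ is a section of $N=\cO(H)\boxtimes\Omega^1_{\bP^{a-1}}(1)$. Its zero scheme is $X\times\bP^{a-1}$, which is smooth over $U$ of codimension $a-1$, so the section is regular. Let $\iota\colon X\times\bP^{a-1}\to\cX$ be the inclusion and $q\colon X\times\bP^{a-1}\to X$ the projection.

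  The $U$-linear functor $\Psi=\iota_*q^*\colon\Perf X\to\Perf\cX$ has right adjoint $q_*\iota^!$. For $G\in\Perf X$ the cone of $q^*G\to\iota^!\iota_*q^*G$ is an iterated extension of the objects $q^*G\otimes\bigwedge^mN[-m]$ with $1\leq m\leq a-1$. They are killed by $q_*$, because $\Omega^m(m)$ has no cohomology on $\bP^{a-1}$. So $\Psi$ is fully faithful, and the same holds after base change to any affine \'etale $U$-scheme $T$.

  If $\langle\cA,\cB\rangle$ is a $T$-linear decomposition of $\Perf X_T$, then $\Psi(\cB)$ is $T$-linear and right admissible. The assignment $\langle\cA,\cB\rangle\mapsto\langle\Psi(\cB)^\perp,\Psi(\cB)\rangle$ is injective and commutes with restriction in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fano}(i)]
  Combine Lemmas~\ref{lemma:koszul}, \ref{lemma:fano} and~\ref{lemma:cayley}.
\end{proof}

\begin{remark}
  \label{remark:full}
  On a geometric fibre, every decomposition in the image of $E$ refines to a full exceptional collection. Indeed, by \cite{Orlov92} the pair $(\cO_X,L)$ is part of a full relative exceptional collection of line bundles for $p$. With $G$ as in \eqref{equation:partial-mutation}, set
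  \[
    G'=\Cone\bigl(p^*\lHom_p(G,\cO_X)\otimes G\to\cO_X\bigr).
  \]
  This is $\cO_X$ over $Y\setminus W_1$, and it is the left mutation in the relative exceptional pair $(G,\cO_X)$ over $Y\setminus W_0$. So $(G',G)$ is a relative exceptional pair which generates the same $Y$-linear subcategory as $(\cO_X,L)$. Each relative exceptional object contributes a copy of $\Perf\bP^n$. Finally, the complement of $\Psi(\Perf X)$ consists of $a-1$ copies of $\Perf X'$ \cite[Proposition~2.10]{Orlov06}.
\end{remark}

\section{Prescribing the specialisations}
\label{section:specialisation}
Let $U$ be a normal quasiprojective variety, and let $E$ be nonempty, separated, \'etale and of finite type over $U$. Then $E$ is a scheme \cite[Corollary~II.6.17]{Knutson}. By Zariski's main theorem it is a dense open subscheme of the normalisation $\overline E$ of $U$ in the function fields of its components, and $\overline E$ is finite over $U$. Let $Z=\overline E\setminus E$.

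We want a decomposition to be lost when the corresponding point of $E$ runs into $Z$. We arrange this by letting the point collide there with a copy of itself.

\begin{lemma}
  \label{lemma:doubling}
  For some $n\geq1$ there is a reduced closed subscheme $W\subset\bP^n\times U$, finite over $U$, which is the union of two copies of $\overline E$. The two embeddings of $\overline E$ agree at the points of $Z$, and $W\setminus Z=E\sqcup E$.
\end{lemma}

\begin{proof}
  Choose a line bundle on $\overline E$ with sections $e=(e_0,\ldots,e_l)$ which have no common zero, and sections $c=(c_1,\ldots,c_m)$ whose common zero set is $Z$. The morphisms $[e:0]$ and $[e:c]$ from $\overline E$ to $\bP^{l+m}$ agree exactly on $Z$. Let $W$ be the union of their graphs. It is finite over $U$, so it embeds in some $\bP^n\times U$.
\end{proof}

The next lemma says that ramification rules out limits, whatever the ambient \'etale space is.

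\begin{lemma}
  \label{lemma:retraction}
  Let $\nu\colon B'\to B$ be a finite surjective morphism of normal varieties, with \'etale locus $E_B\subset B'$. Let $F$ be an \'etale algebraic space over $B$ which contains $E_B$ as an open subspace. Then the closure $C$ of $E_B$ in $F$ is open, and it retracts onto $E_B$ over $B$.
\end{lemma}

\begin{proof}
  A connected affine scheme $T$ which is \'etale over $F$ is normal, hence irreducible. The preimage of $E_B$ in $T$ is thus empty or dense, which shows that $C$ is open.

  Suppose that this preimage is dense. As $T$ is normal and $\nu$ is finite, the morphism from the preimage to $E_B$ extends uniquely to a $B$-morphism $\rho\colon T\to B'$. The scheme $B'\times_BT$ is normal, of pure dimension $\dim T$, so the graph of $\rho$ is one of its connected components. Hence $\rho$ is \'etale. Since $\nu\rho$ is also \'etale, $\rho$ lands in $E_B$. By uniqueness these morphisms glue to a retraction $C\to E_B$.
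\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fano}(ii)]
  We may assume that $E$ is nonempty. Take $W$ as in Lemma~\ref{lemma:doubling}, and let $m$ be its generic degree over $U$. Consider the quotients by symmetric groups
  \begin{equation}
    \nu\colon B'=(\bP^n)^m/\mathfrak S_{m-1}\to B=(\bP^n)^m/\mathfrak S_m.
  \end{equation}
  A geometric point of $B'$ is a cycle $c$ of degree $m$ together with a point $x$ of $c$. The morphism $\nu$ is \'etale there if and only if the stabiliser of a preimage in $(\bP^n)^m$ lies in $\mathfrak S_{m-1}$, that is, if and only if $x$ has multiplicity one in $c$.

  Let $\widetilde U$ be the normalisation of $U$ in a finite Galois extension of $\bfk(U)$, with group $\Gamma$, which splits the generic fibre of $W$. There are exactly $m$ morphisms $w_1,\ldots,w_m\colon\widetilde U\to W$ over $U$, and $\Gamma$ permutes them. They thus define a morphism $U=\widetilde U/\Gamma\to B$. It sends a geometric point $u$ to the cycle $\sum_iw_i(\tilde u)$, where $\tilde u$ is any point above $u$.

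  Each irreducible component of $W$ is the image of some $w_i$, and $\Gamma$ is transitive on the points above $u$. Hence a point of $W_u$ occurs in this cycle at least once for each component which contains it. In particular the points of $Z$ occur at least twice. A point of $W\setminus Z$ occurs exactly once, because two of the $w_i$ which meet in the \'etale locus of $W$ are equal.

  It follows that $(c,x,u)\mapsto(x,u)$ is a bijection from the geometric points of $E_B\times_BU$ to those of $W\setminus Z$. As the source is reduced, it is a morphism of schemes. Both sides are \'etale over $U$, so
  \begin{equation}
    \label{equation:two-copies}
    E_B\times_BU\cong E\sqcup E.
  \end{equation}

  By Theorem~\ref{theorem:fano}(i) there is a Fano tower $f_B$ over $B$ with $E_B$ open in $\SOD_{f_B}$. Let $f$ be its base change to $U$, so that $\SOD_f=\SOD_{f_B}\times_BU$. By Lemma~\ref{lemma:retraction} an open and closed subspace of $\SOD_f$ retracts onto \eqref{equation:two-copies}. The preimage of the first copy of $E$ is the required subspace.
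\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:examples}]
  For (i) we use a classical example. Let $U=\mathbb{G}_{\mathrm m}\times\bA^1$, let $D=\mathbb{G}_{\mathrm m}\times\{0\}$, and let $V\to U$ be given by a square root of the first coordinate. Let $E$ be the quotient of $V$ by the \'etale equivalence relation which identifies the two sheets over $U\setminus D$. Then $E\to U$ is an isomorphism over $U\setminus D$, and a connected double cover over $D$. If $E$ were a scheme, an affine neighbourhood of the generic point of this double cover would be separated, \'etale and birational over $U$, hence open in $U$. This contradicts the extension of residue fields. So $E$ is not a scheme, and neither is a space $\SOD_f$ which contains it as an open subspace.

  For (ii) apply Theorem~\ref{theorem:fano}(ii) to $E=U\setminus Z$. For (iii) apply Theorem~\ref{theorem:fano}(i) to $E=\Spec\cO_F[1/\Delta_F]$, where $\Delta_F$ is the discriminant of $F$.
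\end{proof}

\section{The moduli space for families over an abelian variety}
\label{section:abelian}
We first need a version of Lemma~\ref{lemma:koszul} which does not depend on a choice of basis for the equations. Let $S$ be a $\bfk$-scheme, $\cV$ a vector bundle of rank $r\geq1$ on $S$, and $s$ a section of $\cV$. Let
\[
  K^\bullet=\bigl(\cO_S\xrightarrow{s}\cV\to\cdots\to\textstyle\bigwedge^r\cV\bigr)
\]
be its Koszul complex, in degrees $0,\ldots,r$. On $\bP^r$ let $J^\bullet$ be the exact Koszul complex of the coordinates, with terms $J^{-j}=\bigwedge^j\bfk^{r+1}\otimes\cO(-j)$ for $0\leq j\leq r+1$. The total complex $K^\bullet\boxtimes J^\bullet$ is a bounded exact complex of vector bundles on $S\times\bP^r$. Let $\cG$ be its sheaf of cocycles in degree $0$. It is a vector bundle, it is functorial in $(\cV,s)$, and its formation commutes with base change. This construction is in the spirit of the relative Beilinson monads of \cite{ES}. We write
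\begin{equation}
  p_{\cV,s}\colon\bP(\cG)\to S
\end{equation}
for the projection.

\begin{lemma}
  \label{lemma:bundle}
  The bundle $\cG$ has rank at least $2$, and $\pr_{S*}\cG\cong K^\bullet$.
\end{lemma}

\begin{proof}
  The part of the total complex in degrees $\geq0$ is a resolution of $\cG$. Its terms are the $K^i\boxtimes J^{-j}$ with $0\leq j\leq i\leq r$. Those with $j=0$ form the subcomplex $K^\bullet\boxtimes\cO$, and the others have no cohomology along $\bP^r$. This computes the direct image. The rank is
  \[
    \sum_{0\leq j\leq i\leq r}(-1)^{i-j}\binom ri\binom{r+1}j=\sum_{i=0}^r\binom ri^2\geq2.\qedhere
  \]
\end{proof}

\begin{proposition}
  \label{proposition:local}
  There are sets $(\Sigma_\alpha)_{\alpha\in I}$, depending only on $\bfk$ and $r$, at least one of which has more than one element, such that for every quasiprojective $S$ and every $(\cV,s)$ we have
  \begin{equation}
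    \label{equation:local}
    \SOD_{p_{\cV,s}}\cong\coprod_{\alpha\in I}i_*\Sigma_\alpha.
  \end{equation}
  Here $i$ is the inclusion of the zero scheme of $s$.
\end{proposition}

\begin{proof}
  We start with $S=\bA^r$ and the tautological section of the trivial bundle. Write $p\colon\Phi\to\bA^r$ for the resulting family, which is $\GL_r$-equivariant, and $F=\SOD_p$. Let $j\colon\bA^r\setminus0\to\bA^r$ be the inclusion.

  The orbit map $\GL_r\to\bA^r\setminus0$ has sections Zariski locally. So away from the origin, $\Phi$ is Zariski locally the product of the base with one variety $\Phi_1$. The moduli space of $\Phi_1$ is \'etale over $\bfk$, hence a discrete set $I$. Thus $j^*F$ is Zariski locally constant, and it is constant with value $I$ because $\bA^r\setminus0$ is irreducible.

  A connected \'etale $\bA^r$-scheme is irreducible, so $j_*I$ is the constant sheaf $I$. The fibres of the unit $F\to j_*j^*F=I$ give a decomposition $F=\coprod_\alpha F_\alpha$, in which each $F_\alpha$ has one-point stalks away from the origin. Let $\Sigma_\alpha$ be its stalk at the origin, which may be empty. Then $F_\alpha\to i_*i^*F_\alpha=i_*\Sigma_\alpha$ is an isomorphism on all stalks. This proves \eqref{equation:local} for $\Phi$.

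  By Lemma~\ref{lemma:bundle}, Proposition~\ref{proposition:mutation} applies to $p$ and the tautological line bundle. It gives two distinct global sections of $F$ which agree away from the origin. So some $\Sigma_\alpha$ has at least two elements.

  For general $(\cV,s)$, a local trivialisation of $\cV$ exhibits $p_{\cV,s}$ as a base change of $p$, and thus gives \eqref{equation:local} locally. These local isomorphisms glue if they are independent of the trivialisation. The difference between two of them is pulled back from the automorphism of $\coprod_\alpha i_*\Sigma_\alpha$ on $\GL_r\times\bA^r$ defined by the equivariance of $\Phi$. This sheaf is constant on each of the two connected strata $\GL_r\times0$ and $\GL_r\times(\bA^r\setminus0)$, and the automorphism is trivial over $\{1\}\times\bA^r$. Hence it is trivial on every stalk.
\end{proof}

The following lemma is the version in families of \cite[Theorem~3.9]{KO} and \cite[Proposition~3.4]{Pirozhkov}. As observed in \cite{BOR}, the rigidity which it needs follows from \'etaleness.

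\begin{lemma}
  \label{lemma:linear}
  Let $U$ be a quasiprojective $\bfk$-scheme, $A$ an abelian variety, and $g\colon A\times U\to U$ the projection. For every smooth projective morphism $p\colon X\to A\times U$, the injection $g_*\SOD_p\to\SOD_{gp}$ of \eqref{equation:forget} is an isomorphism.
\end{lemma}

\begin{proof}
  Let $T$ be affine and \'etale over $U$, and let $\sigma=\langle\cA,\cB\rangle$ be a $T$-linear decomposition of $\Perf X_T$. We must show that it is linear over $A\times T$.

  Let $\widehat A$ be the dual abelian variety and $\cP$ the normalised Poincar\'e bundle. The base change of $\sigma$ to $T\times\widehat A$ and its twist by $\cP$ give two $U$-morphisms $T\times\widehat A\to\SOD_{gp}$. Their equaliser is open, because the target is \'etale over $U$. Over a closed point $t\in T$, the closed points of the equaliser are the $\lambda\in\widehat A(\bfk)$ with $\sigma_t\otimes\lambda=\sigma_t$. They form an open subgroup, which must be all of $\widehat A(\bfk)$. So the two morphisms are equal.

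  Let $a\in\cA$ and $b\in\cB$. We have shown that $a\otimes\cP$ lies in the base change of $\cA$. By linearity and semiorthogonality, the direct image of $\lHom(b,a)\otimes\cP$ to $T\times\widehat A$ vanishes. This direct image is the Fourier--Mukai transform of $\lHom_p(b,a)\in\Perf(A\times T)$, and the transform is an equivalence \cite{Mukai}. Hence $\lHom_p(b,a)=0$. For all $G\in\Perf(A\times T)$ it follows that
  \[
    \Hom(b,a\otimes p^*G)=0=\Hom(b\otimes p^*G,a).
  \]
  As $\cA=\cB^\perp$ and $\cB={}^\perp\cA$, both components are linear over $A\times T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:computation}]
  Let $W$ be the zero scheme of the section $s$ of $\cV$, and take $f=g\circ p_{\cV,s}$. By Lemma~\ref{lemma:linear} and Proposition~\ref{proposition:local} we have $\SOD_f\cong g_*\coprod_\alpha i_*\Sigma_\alpha$. If $T$ is connected then so is $A\times T$, hence $g_*$ commutes with coproducts. Finally $g_*i_*=\pi_*$.
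\end{proof}

To prove Theorem~\ref{theorem:components} we work with stalks. A specialisation $\eta\rightsquigarrow u$ of geometric points of $U$ is a lift of $\eta$ to the strict henselisation $R=\cO_{U,u}^{\mathrm{sh}}$. For each \'etale space $F$ it defines a generisation map $F_u\to F_\eta$. An open subset of a noetherian scheme is closed if it is stable under specialisation. Applying this to \'etale charts of $F$, and then to the diagonal, gives two criteria.
\begin{enumerate}[label=(\alph*)]
  \item An open subspace $E\subset F$ is closed if, for all $\eta\rightsquigarrow u$, every element of $F_u$ whose generisation lies in $E_\eta$ lies in $E_u$.
  \item The space $F$ is separated if all generisation maps are injective.
\end{enumerate}
If $\pi\colon W\to U$ is finite, then $W_R$ is a disjoint union of local schemes indexed by the points of $W_u$. This defines a map of sets $\spe\colon W_\eta\to W_u$. We have $(\pi_*\Sigma)_u=\Map(W_u,\Sigma)$, and generisation is composition with $\spe$.

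\begin{proof}[Proof of Theorem~\ref{theorem:components}]
  We may assume that $E$ is nonempty. Take $W\subset\bP^n\times U$ as in Lemma~\ref{lemma:doubling}, and identify $E$ with its first copy in $W$. Choose an abelian variety $A$ of dimension $n$ and a finite surjective morphism $A\to\bP^n$. It is flat, as both varieties are smooth. Let $W'\subset A\times U$ be the preimage of $W$, with projections $\psi\colon W'\to W$ and $\pi\colon W'\to U$. Then $\psi$ is finite, flat and surjective. Because $A\times U$ is quasiprojective, $W'$ is the zero scheme of a section of a vector bundle. So Theorem~\ref{theorem:computation} gives a family $f$ with $\SOD_f\cong\coprod_\alpha\pi_*\Sigma_\alpha$.

  Fix a specialisation $\eta\rightsquigarrow u$. We need two facts.
  \begin{enumerate}[label=(\arabic*)]
    \item The map $\spe\colon W_\eta\to W_u$ is surjective. Indeed, $W$ is reduced and its components dominate $U$, so its structure sheaf embeds locally in a free $\cO_U$-module. The ring $R$ is flat over $U$, and it is a domain because $U$ is normal. So each local factor of $W_R$ is finite and torsion free over $R$, and therefore surjects onto $\Spec R$.
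    \item If $w\in W'_u$ and $e\in W_\eta$ satisfy $\spe(e)=\psi(w)$, then $w$ is the specialisation of a point of $W'_\eta$ above $e$. Indeed, the local factor of $W'_R$ at $w$ is faithfully flat over the local factor of $W_R$ at $\psi(w)$.
  \end{enumerate}
  Together they show that $\spe\colon W'_\eta\to W'_u$ is surjective. Hence the generisation maps of all $\pi_*\Sigma_\alpha$ are injective. By (b) the space $\SOD_f$ is separated, and so it is a scheme \cite[Corollary~II.6.17]{Knutson}.

  Choose $\alpha$ such that $\Sigma=\Sigma_\alpha$ contains two elements $\sigma_0\neq\sigma_1$. A point $e\in E(T)$ is a section of $W_T\to T$ which lands in the \'etale locus, so its image is open and closed. Let $\chi_e\colon W'_T\to\Sigma$ take the value $\sigma_1$ on the preimage of this section, and $\sigma_0$ elsewhere. As $\psi$ is surjective, $e\mapsto\chi_e$ is an open immersion $E\hookrightarrow\pi_*\Sigma$.

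  It remains to verify (a). Let $\chi\in\Map(W'_u,\Sigma)$ satisfy $\chi\circ\spe=\chi_e$ for some $e\in E_\eta$, and put $e_0=\spe(e)$. Suppose that $e_0$ lies in $Z$. Then the point $e'\neq e$ which corresponds to $e$ in the second copy of $E$ also specialises to $e_0$. Choose $w\in W'_u$ above $e_0$. By (2) it is the specialisation of a point above $e$, and also of a point above $e'$. The first gives $\chi(w)=\sigma_1$ and the second gives $\chi(w)=\sigma_0$, a contradiction.

  So $e_0\in E_u$. Since $W$ is \'etale at $e_0$, the only point specialising to it is $e$, which is thus its generisation in $E$. Hence $\chi$ and $\chi_{e_0}$ have the same generisation, and they are equal. This shows that $E$ is open and closed in $\SOD_f$.
\end{proof}

\end{document}
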